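\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\soc}{soc}

\title[Hilbert schemes of points on simple singularities]{Hilbert schemes of points on simple surface singularities: a short proof of the Euler characteristic formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

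\begin{document}
\maketitle

\section{Introduction}

We recall the problem, compare its existing solutions with the one given here, and indicate where each step can be found.

\subsection{Background and motivation}

For a complex quasi-projective variety $X$, put $Z_X(q)=\sum_{k\geq 0}\chi(\Hilb^k(X))q^k$. If $X$ is a smooth surface, then by G\"ottsche \cite{Go}
\[ Z_X(q)=\prod_{k\geq 1}(1-q^k)^{-\chi(X)}. \]
The first singular surfaces to consider are the quotients $\C^2/G$ with $G<\mathrm{SL}(2,\C)$ finite. In type $A$ the series was found by Dijkgraaf and Su\l{}kowski \cite{DS} and by Toda \cite{To}. Gyenge's thesis \cite{Gy}, reporting joint work with N\'emethi and Szendr\H{o}i \cite{GNS}, shows that in types $A$ and $D$ it arises from the series of the orbifold $[\C^2/G]$ by substituting a root of unity. It conjectures the same in type $E$. The proof in type $D$ takes five chapters.

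Nakajima \cite{Na21} proved the formula in all types, and his is the simplest earlier proof that we know. It starts from the identification of the reduced Hilbert scheme with a singular quiver variety \cite{CGGS}. Transversal slices then reduce the formula to the statement that standard modules of a quantum affine algebra have quantum dimension~$1$. That statement is checked type by type, in type $E$ from characters computed by machine. The generalization by Bertsch, Gyenge and Szendr\H{o}i \cite{BGS} quotes this check.

Our aim is to give one short argument for all types, without quiver varieties, quantum groups or tables. Like the proofs in \cite{Gy,Na21}, it sums over the fibres of the map from the orbifold Hilbert scheme to $\Hilb(\C^2/G)$. Let $h$ be the Coxeter number. The sum over a fibre factors into matrix coefficients of a product of $h+1$ exponentials. The new observation is that, at the root of unity in question, this product is the first half of a product of $2h+2$ exponentials which equals the identity. We can therefore compute with the inverse of the second half, and there only one term survives.

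\subsection{The structure of the paper}

\begin{itemize}
\item \textbf{Section~\ref{sec:prelim}} fixes notation and lists the standard facts that we use.
\item \textbf{Section~\ref{sec:results}} states the results and records the origin of the ideas.
\item \textbf{Section~\ref{sec:fibres}} identifies each fibre with the variety of submodules of an explicit module.
\item \textbf{Section~\ref{sec:count}} evaluates the sum over this variety and completes the proof of the formula.
\item \textbf{Section~\ref{sec:cells}} is independent of the two preceding ones. It gives a short proof of the other principal result of \cite{Gy}, a cell decomposition of the orbifold Hilbert scheme.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

This section collects standard material. Varieties are complex and reduced, but may be reducible.

\subsection{Simple singularities and their two Hilbert schemes}

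Let $G<\mathrm{SL}(2,\C)$ be finite and nontrivial. Put $S=\C[x,y]$, $\mm=(x,y)$ and $V=S_1$. Let $\rho_0,\dots,\rho_n$ be the irreducible representations of $G$, where $\rho_0$ is trivial, and let $d_i=\dim\rho_i$.

The points of the \emph{coarse} Hilbert scheme $\Hilb^k(\C^2/G)$ are the ideals of colength $k$ in $S^G$. For $v=(v_0,\dots,v_n)$, the points of the \emph{orbifold} Hilbert scheme $\Hilb^v([\C^2/G])$ are the $G$-invariant ideals $J\subset S$ with $S/J\cong\bigoplus_i\rho_i^{\oplus v_i}$. The latter is smooth and quasi-projective, and $J\mapsto J^G$ is a morphism from it to $\Hilb^{v_0}(\C^2/G)$, the \emph{quotient-scheme map}. We set
\[ Z_{[\C^2/G]}(q_0,\dots,q_n)=\sum_v\chi\bigl(\Hilb^v([\C^2/G])\bigr)\,q_0^{v_0}\cdots q_n^{v_n}. \]
Scaling the plane gives an action of $\C^*$ on both Hilbert schemes, whose fixed points are the homogeneous ideals.

\subsection{The root system}

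For $1\leq i,j\leq n$, let $A_{ij}$ be the multiplicity of $\rho_i$ in $V\otimes\rho_j$. By the McKay correspondence, $A$ is the adjacency matrix of a Dynkin diagram of type $A_n$, $D_n$ or $E_n$. In particular this diagram is a tree. Its Cartan matrix is $C=2-A$. Its Coxeter number $h=h^\vee$ enters through two classical facts.
\begin{enumerate}
\item[(H1)] The matrix $A$ has an eigenvector $u$ with positive entries and eigenvalue $2\cos(\pi/h)$ \cite[\S1.4]{GHJ}.
\item[(H2)] If elements $e_1,\dots,e_n$ of a complex Lie algebra satisfy the Serre relations $(\operatorname{ad}e_i)^{1+A_{ij}}e_j=0$ for $i\neq j$, then every iterated bracket of $h$ or more of them vanishes. Indeed, these relations define the positive part of the simple Lie algebra \cite[Theorem 9.11]{Ka}, and the highest root has height $h-1$ \cite[\S3.20]{Hu}.
\end{enumerate}

\subsection{Integration with respect to the Euler characteristic}

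For a constructible function $\phi\colon X\to\C$ on a variety, write $\int_X\phi\,d\chi=\sum_c c\,\chi(\phi^{-1}(c))$, where $\chi$ is extended additively to constructible sets. Integrating $\phi$ along the fibres of a morphism gives a constructible function with the same integral (Fubini's theorem, see \cite{Ma}). If $\C^*$ acts on $X$, then $\chi(X)=\chi(X^{\C^*})$.

\subsection{Equivariant modules}

A \emph{module} is a finitely generated graded $S$-module with a compatible action of $G$. Submodules are graded and $G$-invariant. The simple modules are the $\rho_i$, placed in any one degree. For a module $M$ of finite length we use the following notation.
\begin{itemize}
\item $\ell(M)$ is the length of $M$, that is, its number of irreducible $G$-summands.
\item $\soc M$ is the submodule annihilated by $\mm$.
\item $\Gr(M)$ is the projective variety of all submodules of $M$.
\item If $M$ contains $\rho_i$ with multiplicity $v_i$, then $[M]$ and $\mu(M)$ are the column vectors $(v_i)_{i=1}^n$ and $(v_i-d_iv_0)_{i=1}^n$.
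\end{itemize}
The sum of the coordinates of a vector $w$ is denoted by $|w|$. We have
\begin{equation}\label{eq:mckay} 2[M]-[V\otimes M]=C\mu(M), \end{equation}
since both sides are additive, agree on $\rho_1,\dots,\rho_n$, and vanish on the regular representation.

Every module has an equivariant minimal free resolution
\begin{equation}\label{eq:res} 0\to S\otimes T_2\to S\otimes T_1\to S\otimes T_0\to M\to 0. \end{equation}
As $\Lambda^2V$ is trivial, the graded representations $T_k=\operatorname{Tor}^S_k(M,\C)$ are the homology groups of the Koszul complex $M\to V\otimes M\to M$. In degree $j$ this complex reads
\begin{equation}\label{eq:koszul} M_{j-2}\longrightarrow V\otimes M_{j-1}\longrightarrow M_j. \end{equation}
The first map is $f\mapsto x\otimes yf-y\otimes xf$, and the second is multiplication. Thus $T_0=M/\mm M$, and $T_2$ is $\soc M$ with degrees raised by two. For $M$ of finite length, local duality identifies $\operatorname{Ext}_S^2(M,S)$ with the linear dual $M^*$, equivariantly and up to a shift of degrees.

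\section{The main results}\label{sec:results}

Here we state the theorems and explain which ingredients come from earlier work. We begin with the Euler characteristics of the smooth varieties $\Hilb^v([\C^2/G])$, which were known long before those of the singular ones.

\begin{theorem}[Nakajima \cite{Na02}]\label{thm:orb}
With $q=\prod_{i=0}^nq_i^{d_i}$,
\[ Z_{[\C^2/G]}(q_0,\dots,q_n)=\prod_{k\geq1}(1-q^k)^{-n-1}\sum_{m\in\Z^n}q_1^{m_1}\cdots q_n^{m_n}\,q^{m^\top Cm/2}. \]
\end{theorem}

We quote this, as \cite{Gy} and \cite{Na21} do. It serves only to write the next theorem in closed form. That theorem is \cite[Theorem 3.5]{Gy} in types $A$ and $D$, and \cite[Conjecture 3.7]{Gy} in type $E$.

\begin{theorem}[Gyenge--N\'emethi--Szendr\H{o}i, Nakajima]\label{thm:main}
Let $G$ be of type $A_n$, $D_n$ or $E_n$, and let $\zeta=\exp\bigl(\frac{2\pi\sqrt{-1}}{h+1}\bigr)$. The substitution
\begin{equation}\label{eq:subst} q_1=\dots=q_n=\zeta,\qquad q_0=q\,\zeta^{-(d_1+\dots+d_n)} \end{equation}
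turns $Z_{[\C^2/G]}$ into $Z_{\C^2/G}$. Consequently
\[ Z_{\C^2/G}(q)=\prod_{k\geq1}(1-q^k)^{-n-1}\sum_{m\in\Z^n}\zeta^{m_1+\dots+m_n}\,q^{m^\top Cm/2}. \]
\end{theorem}

In \cite{Gy} the formula rests on the following decomposition \cite[Theorem 3.2]{Gy}. Our proof of Theorem~\ref{thm:main} does not use it, and we prove it separately. Young walls of type $A$ are partitions, and those of type $D$ are recalled in Section~\ref{sec:cells}.

\begin{theorem}[Gyenge--N\'emethi--Szendr\H{o}i]\label{thm:cells}
In types $A$ and $D$, the scheme $\bigsqcup_v\Hilb^v([\C^2/G])$ is a disjoint union of locally closed affine spaces, one for each Young wall of that type.
\end{theorem}

\begin{remark}
Under the Morita equivalence of \cite{CH}, the modules $P(\rho_i)$ of Section~\ref{sec:fibres} are the indecomposable projectives of the Dynkin preprojective algebra. In that language Lemma~\ref{lem:P} is known \cite{BBK,MOV}; we give a direct proof. Through the dictionary between submodules and quiver varieties \cite{ST}, Propositions~\ref{prop:fibre} and~\ref{prop:count} correspond to Nakajima's description of the fibres and to his theorem on quantum dimensions. The reduction to indecomposable modules by a torus action is also his \cite{Na21}.
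\end{remark}

\begin{remark}
Operators on constructible functions satisfying the Serre relations go back to Lusztig \cite{Lu} and Nakajima \cite{Na94}. Geiss, Leclerc and Schr\"oer \cite{GLS} relate products of exponentials to varieties of flags, and these to varieties of submodules. Francone and Leclerc \cite{FL} realize the classes of Kirillov--Reshetikhin modules as generalized minors of products of Coxeter type; see also \cite{Min}. What we add is the use of Lemma~\ref{lem:period} to evaluate such an expression at $\zeta$.

In Section~\ref{sec:cells}, the induction by $J\mapsto(J:xy)$ and the final passage to non-homogeneous ideals follow \cite{Gy}. Our direct description of the inductive step replaces the incidence varieties used there.
\end{remark}

\section{The fibres of the quotient-scheme map}\label{sec:fibres}

In this section we study the largest quotient without invariants of a free module. We then show that its submodules parameterize the homogeneous ideals in a fibre.

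\subsection{Free modules modulo invariants}

For a finite-dimensional graded representation $W$ of $G$, put
\[ P(W)=(S\otimes W)\big/\,S\cdot(S\otimes W)^G. \]
This is additive in $W$, and $P(W)^G=0$. We have $P(\rho_0)=0$, while $P(\rho_i)/\mm P(\rho_i)=\rho_i$ for $i\neq0$.

\begin{lemma}\label{lem:P}
Let $P=P(\rho_i)$, where $i\neq0$ and $\rho_i$ is placed in degree $0$. Then $P$ has finite length, $\soc P=P_{h-2}$, and
\[ \ell(P)=2\,\bigl|C^{-1}[\rho_i]\bigr|,\qquad 2\sum_j j\,\ell(P_j)=(h-2)\,\ell(P). \]
\end{lemma}

\begin{proof}
The group $G$ acts freely on $\C^2\setminus\{0\}$. The restriction of $P$ to a free orbit is a multiple of the regular representation and has no invariants, so it is zero. Hence $P$ is supported at the origin and has finite length.

In the resolution \eqref{eq:res} of $P$, the group acts trivially on $T_1$, because the relations are generated by invariants. Dualizing gives, up to a shift, an exact sequence
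\[ S\otimes T_1^*\to S\otimes T_2^*\to P^*\to0. \]
The image of the first map is generated by invariants. It contains all invariants, since $(P^*)^G=0$. So $P^*\cong P(T_2^*)$. Now $P$ is indecomposable because $P/\mm P$ is irreducible, and hence so is $P^*$. As $T_2\cong\soc P$ has no trivial summand, it must be irreducible. Therefore $\soc P=P_d$, where $d$ is the top degree of $P$.

Put $p(t)=\sum_j[P_j]t^j$. Taking Euler characteristics in \eqref{eq:koszul} gives
\begin{equation}\label{eq:hilb} (1-tA+t^2)\,p(t)=[\rho_i]+t^{d+2}[P_d]. \end{equation}
Pairing with the eigenvector $u$ of (H1), we get
\[ u^\top[P_j]=u_i\,\frac{\sin((j+1)\pi/h)}{\sin(\pi/h)}\qquad(0\leq j\leq d+1). \]
Since $P$ is generated in degree $0$, the left side first vanishes at $j=d+1$. The right side first vanishes at $j=h-1$. Thus $d=h-2$.

Let $U$ be the coefficient of $t^{h-2}$ in $(1-tA+t^2)^{-1}$, which is a polynomial in $A$. By \eqref{eq:hilb}, $U[\rho_i]=[P_{h-2}]$, and this vector has coordinate sum $1$. This holds for every $i\neq 0$, so $|Uw|=|w|$ for all $w$. Now \eqref{eq:hilb} reads $p(t)=(1+t^hU)(1-tA+t^2)^{-1}[\rho_i]$, whence
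\[ L(t):=\sum_j\ell(P_j)t^j=(1+t^h)\,\bigl|(1-tA+t^2)^{-1}[\rho_i]\bigr|. \]
Setting $t=1$ gives the first formula. The same expression shows that $t^{h-2}L(t^{-1})=L(t)$, which gives the second.
\end{proof}

\subsection{Ideals with a given invariant part}

\begin{proposition}\label{prop:fibre}
Let $I\subset S^G$ be a homogeneous ideal of finite colength. The variety of homogeneous invariant ideals $J\subset S$ with $J^G=I$ is isomorphic to $\Gr(M)$ for a module of the form $M=P(W)$. If $J$ corresponds to $N\subset M$, then
\[ |\mu(S/J)|=\tfrac12\ell(M)-\ell(N). \]
\end{proposition}

\begin{proof}
If $I=S^G$, take $W=0$. Assume from now on that $I\neq S^G$. The smallest ideal in question is $SI$. It has finite colength because $S$ is finite over $S^G$. Taking invariants commutes with sums, so there is also a largest one, $J_+$. Thus $J\mapsto N=J/SI$ identifies our variety with $\Gr(M)$, where $M=J_+/S\cdot J_+^G$.

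Let $Q=S/J_+$. The group acts trivially on $\soc Q$, since a nontrivial irreducible summand could be used to enlarge $J_+$. So in the resolution \eqref{eq:res} of $Q$, both $T_0$ and $T_2$ carry the trivial action. Put $W=T_1$. Then $J_+$ is the quotient of $S\otimes W$ by $S\otimes T_2$, which is generated by invariants. Dividing further by all invariants gives $M\cong P(W)$.

By \eqref{eq:mckay} and \eqref{eq:koszul},
\[ C\mu(Q)=[T_0]-[T_1]+[T_2]=-[W]. \]
Lemma~\ref{lem:P} now gives $\ell(M)=2|C^{-1}[W]|=-2|\mu(Q)|$. Finally $J_+/J=M/N$ has no invariants, so $|\mu(S/J)|=|\mu(Q)|+\ell(M)-\ell(N)$.
\end{proof}

\section{Counting submodules at a root of unity}\label{sec:count}

This section computes the contribution of a fibre and deduces Theorem~\ref{thm:main}. Put $\xi=\exp\bigl(\frac{\pi\sqrt{-1}}{h+1}\bigr)$, so that $\xi^2=\zeta$ and $\xi^{h+1}=-1$. The following statement is proved in \S\ref{sec:proofcount}, after two lemmas.

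\begin{proposition}\label{prop:count}
For every module of the form $M=P(W)$,
\[ \int_{N\in\Gr(M)}\zeta^{\ell(N)}\,d\chi=\xi^{\ell(M)}. \]
\end{proposition}

\begin{example}
In type $D_4$ we have $h=6$. Let $2$ be the central vertex. The graded pieces of $P(\rho_1)$ are $\rho_1$, $\rho_2$, $\rho_3\oplus\rho_4$, $\rho_2$, $\rho_1$. There are eight submodules, and they contribute $1+\zeta+\zeta^2+2\zeta^3+\zeta^4+\zeta^5+\zeta^6=\zeta^3=\xi^6$.
\end{example}

\subsection{Operators on constructible functions}

Fix $i\neq0$ and let $P=P(\rho_i)$ be as in Lemma~\ref{lem:P}. For $1\leq a\leq n$, define an operator on the constructible functions on $\Gr(P)$ by
\[ (e_a\phi)(N)=\int_{\{N'\subset N\,:\;N/N'\cong\rho_a\}}\phi(N')\,d\chi. \]
Here $N/N'$ may lie in any degree. By Fubini's theorem,
\begin{equation}\label{eq:word}
(e_{a_1}\cdots e_{a_r}\phi)(N)=\int_{N'\subset N}c_{a_1\dots a_r}(N/N')\,\phi(N')\,d\chi,
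\end{equation}
where $c_{a_1\dots a_r}(Q)$ is the Euler characteristic of the variety of composition series of $Q$ with factors $\rho_{a_1},\dots,\rho_{a_r}$, read from the top. Products of more than $\ell(P)$ operators vanish, so the exponentials and logarithms below are finite sums.

\begin{lemma}\label{lem:serre}
The operators $e_1,\dots,e_n$ satisfy the Serre relations.
\end{lemma}

\begin{proof}
Let $a\neq b$. If $A_{ab}=0$, then any module with factors $\rho_a,\rho_b$ is annihilated by $\mm$. So $c_{ab}=c_{ba}$, and $e_a$ commutes with $e_b$.

If $A_{ab}=1$, we must show that $c_{aab}-2c_{aba}+c_{baa}$ vanishes on every module $Q=(H\otimes\rho_a)\oplus\rho_b$, where $H$ is a graded vector space of dimension $2$ and the sum is one of representations. Since $\rho_a$ occurs once in $V\otimes Q$, the $\rho_a$-part of the Koszul complex of $Q$ has the form
\[ H\xrightarrow{\ \alpha\ }\C\xrightarrow{\ \beta\ }H. \]
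From $\beta\alpha=0$ we get $\alpha=0$ or $\beta=0$. The part of $H\otimes\rho_a$ annihilated by $\mm$ is $\ker\alpha\otimes\rho_a$, and $V\cdot\rho_b=\operatorname{im}\beta\otimes\rho_a$.

A composition series of a given type is determined by a homogeneous line $H'\subset H$. The condition on $H'$ for the types $aab$, $aba$ and $baa$ is, respectively,
\[ \beta=0,\qquad \operatorname{im}\beta\subset H'\subset\ker\alpha,\qquad \alpha=0. \]
The homogeneous lines form $\mathbb P^1$ or two points, of Euler characteristic $2$ in either case. So $(c_{aab},c_{aba},c_{baa})$ is $(2,2,2)$ if $\alpha=\beta=0$, it is $(2,1,0)$ if $\alpha\neq0$, and it is $(0,1,2)$ if $\beta\neq0$.
\end{proof}

\subsection{A product of exponentials}

Say that a vertex of the Dynkin diagram has \emph{parity} $k$ if its distance from $i$ is congruent to $k$ modulo $2$. A representation has parity $k$ if it is a sum of copies of the $\rho_a$ with $a$ of parity $k$. Adjacent vertices have opposite parities. Hence $P_j$ has parity $j$, and every module of parity $k$ is annihilated by $\mm$.

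Let $B_k$ be the sum of the $e_a$ with $a$ of parity $k$, so that $B_{k+2}=B_k$. The simple submodules of a semisimple module of length $r$ form a disjoint union of projective spaces, of total Euler characteristic $r$. By induction its composition series form a variety of Euler characteristic $r!$. Thus \eqref{eq:word} gives, for $t\in\C^*$,
\begin{equation}\label{eq:exp}
(\exp(tB_k)\phi)(N)=\int_{\{N'\subset N\,:\;N/N'\text{ has parity }k\}}t^{\ell(N/N')}\,\phi(N')\,d\chi.
\end{equation}

\begin{lemma}\label{lem:period}
The operators $X_k=\exp(\xi^kB_k)$ satisfy $X_0X_1\cdots X_{2h+1}=1$.
\end{lemma}

\begin{proof}
Let $\kappa$ be multiplication by the function $N\mapsto\zeta^{\ell(N)}$. Then $\kappa^{h+1}=1$ and $\kappa e_a\kappa^{-1}=\zeta e_a$, so $\kappa X_k\kappa^{-1}=X_{k+2}$. Hence the product equals $\gamma^{h+1}$, where $\gamma=X_0X_1\kappa$.

Let $\nn^r$ be the span of the iterated brackets of at least $r$ of the $e_a$. By Lemma~\ref{lem:serre} and (H2), $\nn^h=0$. By the Baker--Campbell--Hausdorff formula, $\lambda=\log(X_0\cdots X_{2h+1})$ lies in $\nn^1$. It is a polynomial in $\gamma$, so it is fixed under conjugation by $\gamma$. But this conjugation acts on $\nn^r/\nn^{r+1}$ as the scalar $\zeta^r$, and $\zeta^r\neq1$ for $1\leq r<h$. So $\lambda$ lies successively in $\nn^2,\dots,\nn^h=0$.
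\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}\label{sec:proofcount}

Scaling one summand of $M'\oplus M''$ gives a $\C^*$-action on $\Gr(M'\oplus M'')$ with fixed locus $\Gr(M')\times\Gr(M'')$. So both sides of the formula are multiplicative in direct sums. They are also unchanged by shifts of degree. We may therefore assume that $M=P$. Write
\[ l=\ell(P),\qquad s=\sum_j j\,\ell(P_j),\qquad\text{so that}\quad 2s=(h-2)l. \]

Let $\delta$ be the characteristic function of the zero submodule. For an operator $X$, put $\langle X\rangle=(X\delta)(P)$. Every nonzero quotient of $P$ contains $P_0$, so it does not have odd parity. Every nonzero submodule meets $\soc P=P_{h-2}$, so it does not have parity $h+1$. By \eqref{eq:exp}, these two facts give $\langle X_{2h+1}^{-1}X\rangle=\langle X\rangle$ and $X_{h+1}^{-1}\delta=\delta$. Lemma~\ref{lem:period} therefore implies
\begin{equation}\label{eq:halves}
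\langle X_0X_1\cdots X_h\rangle=\langle X_{2h}^{-1}X_{2h-1}^{-1}\cdots X_{h+2}^{-1}\rangle.
\end{equation}
There are $h+1$ factors on the left and $h-1$ on the right. We compute both sides.

By \eqref{eq:exp},
\[ \bigl\langle\exp(t_0B_0)\cdots\exp(t_{r-1}B_{r-1})\bigr\rangle=\int\prod_{k=0}^{r-1}t_k^{\ell(F^k/F^{k+1})}\,d\chi, \]
where the integral is over the flags of submodules $P=F^0\supset\dots\supset F^r=0$ such that $F^k/F^{k+1}$ has parity $k$. Such a flag has $\mm F^k\subset F^{k+1}$. Hence $\mm^kP\subset F^k$ and $\mm^{r-k}F^k=0$. Since $\soc P=P_{h-2}$, no nonzero element of $P_j$ is annihilated by $\mm^{h-2-j}$. It follows that
\begin{equation}\label{eq:squeeze} P_{\geq k}\subset F^k\subset P_{\geq k+h-1-r}. \end{equation}

\emph{The right side.} Here $r=h-1$ and $t_k=-\xi^{2h-k}$. By \eqref{eq:squeeze} there is exactly one flag, $F^k=P_{\geq k}$. So the right side of \eqref{eq:halves} is $(-1)^l\xi^{2hl-s}$.

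\emph{The left side.} Here $r=h+1$ and $t_k=\xi^k$. By \eqref{eq:squeeze}, the degree $j$ part of $F^k$ is $P_j$ for $k\leq j$ and zero for $k\geq j+3$. For $k=j+1$ and $k=j+2$ it is one and the same subrepresentation $N_j\subset P_j$, because $F^{j+1}/F^{j+2}$ has parity $j+1$ while $P_j$ has parity $j$. Thus
\[ F^k=N_{k-2}\oplus N_{k-1}\oplus P_{\geq k},\qquad F^k/F^{k+1}\cong N_{k-2}\oplus P_k/N_k. \]
Conversely, for any subrepresentations $N_j\subset P_j$ these quotients have the required parities. The spaces $F^k$ are all submodules exactly when $V\cdot N_j\subset N_{j+1}$ for all $j$, that is, when $N=\bigoplus_jN_j$ is a submodule. So the variety of flags is isomorphic to $\Gr(P)$. Moreover $\sum_kk\,\ell(F^k/F^{k+1})=s+2\ell(N)$. Hence the left side of \eqref{eq:halves} is $\xi^s\int_{\Gr(P)}\zeta^{\ell(N)}d\chi$.

Comparing the two sides, we obtain
\[ \int_{\Gr(P)}\zeta^{\ell(N)}\,d\chi=(-1)^l\xi^{2hl-2s}=(-\xi^{h+2})^l=\xi^l, \]
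as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $k$, and let $\mathcal H$ be the union of the $\Hilb^v([\C^2/G])$ with $v_0=k$. If $S$ has $r$ generators as an $S^G$-module, then $\dim S/J\leq rk$ for $J\in\mathcal H$. So only finitely many $v$ occur, and the substitution \eqref{eq:subst} is well defined. The resulting coefficient of $q^k$ is
\[ \int_{J\in\mathcal H}\zeta^{|\mu(S/J)|}\,d\chi=\int_{J\in\mathcal H^{\C^*}}\zeta^{|\mu(S/J)|}\,d\chi. \]
Integrate along the fibres of the map $\mathcal H^{\C^*}\to\Hilb^k(\C^2/G)^{\C^*}$, $J\mapsto J^G$. By Proposition~\ref{prop:fibre} and the complex conjugate of Proposition~\ref{prop:count}, the fibre over any point contributes
\[ \xi^{\ell(M)}\int_{\Gr(M)}\zeta^{-\ell(N)}\,d\chi=1. \]
The coefficient is therefore $\chi(\Hilb^k(\C^2/G)^{\C^*})=\chi(\Hilb^k(\C^2/G))$. This proves the first assertion. Since \eqref{eq:subst} sends $\prod_iq_i^{d_i}$ to $q$, the closed formula follows from Theorem~\ref{thm:orb}. \qed

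\section{Type \texorpdfstring{$D_n$}{Dn}: cells of the orbifold Hilbert scheme}\label{sec:cells}

In this section we prove Theorem~\ref{thm:cells}. We view a Young wall as a chain of ideals on the curve $xy=0$, and show that adding a column amounts to solving one linear equation.

\subsection{Young walls as chains of ideals}

Let $G$ be of type $D_n$. It is generated by $\sigma\colon(x,y)\mapsto(\varepsilon x,\varepsilon^{-1}y)$ and $\tau\colon(x,y)\mapsto(y,-x)$, where $\varepsilon$ has order $2n-4$. Put $z=xy$ and $R=S/(z)$. For $a\geq1$, the representation $R_a=\C x^a\oplus\C y^a$ is irreducible unless $n-2$ divides $a$. In that case it is a sum of two distinct characters, spanned by elements $x^a+cy^a$ with $c\neq0$.

A homogeneous invariant ideal of finite colength in $R$ is therefore of one of two kinds:
\begin{itemize}
\item $(f)$, where $f$ spans an invariant line in some $R_a$ with $a\geq0$; such an $f$ is not a zero divisor;
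\item $(x^a,y^a)$ with $a\geq1$.
\end{itemize}

\begin{definition}
A \emph{chain} is a sequence $Y=(K_0\subset K_1\subset\cdots)$ of such ideals with $K_k=R$ for large $k$. It is a \emph{Young wall} if only principal ideals are repeated in it.
\end{definition}

This restates the definition in \cite[\S5.2]{Gy}. The white blocks and half-blocks at height $a$ in column $k$ of the pattern drawn there are the irreducible summands of $z^kR_a$, both indices starting at $0$. Rules (YW1) and (YW2) say that the $k$-th column of a wall depicts $z^k(R/K_k)$, with $K_k=R$ for large $k$. Rule (YW3) says that $K_k\subset K_{k+1}$. The full columns are those with $K_k$ not principal, and (YW4) forbids repeating them.

\subsection{Homogeneous ideals}

To a homogeneous invariant ideal $J\subset S$ of finite colength, attach the chain in which $K_k$ is the image of $(J:z^k)$ in $R$. Then
\[ z^kK_k\cong(J\cap z^kS)/(J\cap z^{k+1}S). \]
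Since each $R_a$ is multiplicity free, fixing the chain is the same as fixing the graded characters of all the $J\cap z^kS$. These are rank conditions. So the ideals with a given chain $Y$ form a locally closed subvariety $Z_Y$ of a single $\Hilb^v([\C^2/G])^{\C^*}$.

\begin{proposition}\label{prop:ZY}
If $Y$ is a Young wall, then $Z_Y$ is an affine space. Otherwise $Z_Y$ is empty.
\end{proposition}

\begin{proof}
We use induction on the number of $k$ with $K_k\neq R$. If there are none, then $Z_Y=\{S\}$. Otherwise put $Y'=(K_1\subset K_2\subset\cdots)$ and consider the map $Z_Y\to Z_{Y'}$, $J\mapsto J'=(J:z)$. The fibre over $J'$ consists of the homogeneous invariant ideals $J$ which have image $K_0$ in $R$ and satisfy $J\cap zS=zJ'$. They are all contained in $J'$.

\emph{Case 1: $K_0=(f)$.} An ideal $J$ in the fibre contains a lift $g$ of $f$ with the same degree and character as $f$. This lift is unique modulo $zJ'$, and $J=zJ'+(g)$. Conversely, let $g\in J'$ be any such lift. Since $f$ is not a zero divisor, $(g)\cap zS=(zg)\subset zJ'$. So $zJ'+(g)$ belongs to the fibre.

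The fibre is thus the preimage of $f$ under $J'/zJ'\to R$, taken in the degree and character of $f$. It is nonempty because $K_0\subset K_1$.

\emph{Case 2: $K_0=(x^a,y^a)$.} An ideal $J$ in the fibre contains a lift of $x^a$ with the same degree and $\sigma$-weight as $x^a$. This lift has the form $xg$ with $g\equiv x^{a-1}$ modulo $y$. From $y\cdot xg\in J$ we get $g\in J'$. The element $g$ is unique modulo $yJ'$, and
\[ J=zJ'+(xg,\tau(xg)). \]
Conversely, for any such $g\in J'$ this formula defines a homogeneous invariant ideal with image $K_0$. Suppose that $b\cdot xg+b'\cdot\tau(xg)\in zS$ with $b,b'\in S$. Then $bx^a+b'y^a=0$ in $R$, so $y$ divides $b$ and $x$ divides $b'$. Both terms then lie in $zJ'$. So the ideal belongs to the fibre.

The fibre is thus the preimage of $x^{a-1}$ under $J'/yJ'\to S/(y)$, taken in the degree and $\sigma$-weight of $x^{a-1}$. By $\tau$-invariance, it is nonempty exactly when $K_1$ is nonzero in degree $a-1$, that is, when $K_1\neq K_0$.

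In both cases the indicated pieces of $J'/zJ'$ or $J'/yJ'$ form a vector bundle $\mathcal E$ on $Z_{Y'}$, since the graded character of $J'$ is constant. We have identified $Z_Y$ with the preimage of the section $1$ under a bundle map $\mathcal E\to\mathcal O$. Both directions of this identification are given in each degree by linear algebra of constant rank, so it is an isomorphism of varieties. The bundle map is zero if $K_0=K_1$ is not principal, and surjective otherwise. Over an affine space a surjection of vector bundles splits, and its kernel is trivial by the Quillen--Suslin theorem. This completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cells}}

The variety $\Hilb^v([\C^2/G])$ is smooth and quasi-projective, and every point has a limit as the plane is scaled towards the origin. By Bia\l{}ynicki-Birula \cite{Bi}, the points with limit in a given component of the fixed locus form a locally closed subvariety, which is a Zariski locally trivial bundle of affine spaces over that component. Over an affine base, any such bundle is isomorphic to a vector bundle \cite{BCW}. By Proposition~\ref{prop:ZY} and the Quillen--Suslin theorem, the points with limit in $Z_Y$ therefore form an affine space for each Young wall $Y$. These spaces give the decomposition in type $D$.

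In type $A$ the argument is the classical one. For each $v$, replace the scaling by a general one-parameter subgroup of the diagonal torus with positive weights. Its fixed points are the monomial ideals, which are indexed by partitions, and \cite{Bi} gives one affine cell for each. \qed

\section*{Summary}

The generating series of the Euler characteristics of $\Hilb^k(\C^2/G)$, for a finite group $G<\mathrm{SL}(2,\C)$, is a specialization of the orbifold series at a root of unity of order $h+1$. This is a theorem of Gyenge, N\'emethi and Szendr\H{o}i in types $A$ and $D$, and of Nakajima in general. We prove it by one argument for all types, using free resolutions over $\C[x,y]$, the Serre relations, and a product of $2h+2$ exponentials that equals the identity. A separate short argument gives the decomposition of the type $D$ orbifold Hilbert scheme into affine spaces indexed by Young walls.

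\end{document}
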